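\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),itemsep=2pt}
\newcommand{\FIXP}{\mathsf{FIXP}}
\newcommand{\FIXPa}{\mathsf{FIXP}_a}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\Sol}{\operatorname{Sol}}

\title{On the Complexity of Exact Equilibria\\ in Atomic Splittable Routing Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an atomic splittable routing game, each player divides a fixed demand among the paths of a network, and all players face the same load-dependent arc costs. We show that for polynomial costs of degree four, computing an exact equilibrium is $\FIXP$-complete and approximating one in distance is $\FIXPa$-complete. Deciding whether a second equilibrium exists, or one in which every player has low cost, is $\ER$-complete. Degree four is the threshold: for degree at most three, approximation in distance takes polynomial time.
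\end{abstract}

\tableofcontents

\section{Introduction}
Freight carriers, fleet operators and network providers each control a large share of the traffic on a common infrastructure. Atomic splittable routing games are the standard model of their competition \cite{ORS93,CCS09}. Each player sends a fixed demand from its source to its sink, may split it among many paths, and minimizes the total delay of its own flow.

The delay $c(X)$ of an arc depends only on the total load $X$. A player with flow $f$ on the arc nevertheless faces the marginal cost $c(X)+fc'(X)$, because it accounts for the delay that it imposes on itself. Players with different shares therefore react differently to the same change in load. An equilibrium always exists \cite{Ros65}, but it can be irrational \cite{BL18} and need not be unique \cite{BFHH15}.

Equilibrium computation is understood for affine costs. If all players face the same affine costs, an equilibrium minimizes a convex potential \cite{CCS09}. If affine costs may differ between players, the problem is $\PPAD$-complete \cite{KW25}. For common nonlinear costs on general networks, Bhaskar and Lolakapuri \cite{BL18} showed that it is $\mathsf{NP}$-hard to decide whether some equilibrium gives every player low cost. The complexity of finding an exact equilibrium in this basic model has remained open.

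We settle this question for polynomial costs. Once the degree reaches four, which is the usual degree in road-traffic models, routing equilibria can express arbitrary algebraic fixed points. Our reduction adapts the method by which Huang, Liu and Yan \cite{HLY26} classified exact autobidding equilibria: every signal is paired with a compensation that leaves its sender's equilibrium condition exactly as it was.

\subsection{Main Results}
All cost functions are polynomials with nonnegative rational coefficients, common to all players. We call a family of instances \emph{restricted} if:
\begin{itemize}[itemsep=1pt]
\item the networks are acyclic, with node degrees and path lengths bounded by a constant;
\item every cost function is a constant, $\kappa X^2$, or $\kappa X^4$;
\item all demands and coefficients come from one finite set.
\end{itemize}

\begin{theorem}[Exact routing equilibria]\label{thm:exact}
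For costs of degree at most four, computing an exact equilibrium of an atomic splittable routing game is $\FIXP$-complete under separable linear reductions. Hardness holds for a restricted family.
\end{theorem}

The second result shows that the degree cannot be lowered, unless every problem in $\FIXPa$ has a polynomial-time algorithm.

\begin{theorem}[Approximation in distance]\label{thm:distance}
Fix a bound $p$ on the degree. Given a game and a rational $\varepsilon>0$ in binary, we seek a rational flow profile within $\ell_\infty$-distance $\varepsilon$ of an exact equilibrium.
\begin{enumerate}
\item For $p\le3$, this can be done in polynomial time.
\item For $p\ge4$, the problem is $\FIXPa$-complete, and hardness holds for a restricted family.
\end{enumerate}
\end{theorem}

Our reduction is a bijection between solution sets, so it also classifies decision problems and describes the shapes that equilibrium sets can take.

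\begin{theorem}[Decision problems and equilibrium sets]\label{thm:decision}
For costs of degree at most four, the following problems are $\ER$-complete, with hardness for restricted families.
\begin{enumerate}
\item Does the game have more than one equilibrium?
\item Given a rational $C$, is there an equilibrium in which every player has cost at most $C$?
\end{enumerate}
Moreover, for every nonempty compact semialgebraic set $S$, some such game has an equilibrium set homeomorphic to the disjoint union of $S$ and one point.
\end{theorem}

Part (ii) is the problem proved $\mathsf{NP}$-hard in \cite{BL18}. The last statement shows that the multiplicity discovered in \cite{BFHH15} can have arbitrary topology, already at the first degree where the known uniqueness theorems stop. All hardness results follow from one simulation result, Theorem~\ref{thm:simulation}.

\subsection{Related Work}
\paragraph{Splittable routing.}
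Equilibria are unique on parallel links \cite{ORS93}. Altman, Ba\c{s}ar, Jim\'enez and Shimkin \cite{ABJS02} proved uniqueness on general networks for monomial costs of degree at most three, and Harks \cite{Har26a} studies monotonicity, uniqueness and dynamics for more general costs. The monotonicity behind Theorem~\ref{thm:distance}(i) comes from this line of work; we add a distance estimate. Algorithms for parallel links and polymatroid strategy spaces appear in \cite{BL18,HT22,Har26b}. The hardness result of Klimm and Warode \cite{KW25} needs player-specific costs, and its games have rational equilibria. Complexity results for the neighboring models of unsplittable routing and network Cournot competition are given in \cite{APY26,HM26}.

\paragraph{Exact fixed points.}
Etessami and Yannakakis \cite{EY10} introduced $\FIXP$ and proved that three-player Nash equilibrium is complete for it. Other complete problems include Leontief exchange markets \cite{GMVY17}, general concave games \cite{FHHH23}, Hylland--Zeckhauser equilibria \cite{LTY26}, and equilibria of several auction models \cite{FGHLP23,HLY26,Shi26}. For normal-form games, analogues of Theorem~\ref{thm:decision} appear in \cite{GMVY18,Dat03}.

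\paragraph{Borrowed tools.}
From \cite{HLY26} we take three ideas. The first is to reserve a term in each agent's condition, from which the side effects of signals are deducted. The second is to add a separate compensation for side effects that vary. The third is to prove range bounds before using any gate equation. Gadgets with no net effect on their inputs also appear in \cite{GMVY17}, and multiplication by polarization is used in \cite{FGHLP23,HLY26}. Subtracting a computed error term is the feedforward principle of amplifier design. Large constant delays are a standard way to keep players on intended paths \cite{FPT04,ARV08}.

\section{Preliminaries}
\subsection{Routing Model and Equilibrium Conditions}
A game has a directed graph $(V,E)$, a cost $c_e$ for each arc, and $n$ players. Player $i$ has a source $s_i$, a sink $t_i$ reachable from it, and a rational demand $d_i>0$. A strategy is an $s_i$--$t_i$ flow $f_i\in[0,d_i]^E$ of value $d_i$. The upper bound only limits flow on cycles, which never helps a player. With loads $X_e=\sum_if_{i,e}$, player $i$ pays $\sum_ef_{i,e}c_e(X_e)$.

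\begin{definition}
A profile $f$ is an \emph{equilibrium} if no player can lower its cost by changing its own flow.
\end{definition}

Each player's cost is convex in its own flow. Write $\mu_{i,e}(f)=c_e(X_e)+f_{i,e}c_e'(X_e)$ for the marginal cost. Then $f$ is an equilibrium if and only if $\langle\mu(f),g-f\rangle\ge0$ for every profile $g$. In an acyclic network, this says that each player uses only paths of minimum marginal cost.

\paragraph{Two-route games.}
We first construct games of a simpler kind and later embed them in networks. In a \emph{two-route game}, player $i$ has a \emph{half-demand} $w_i>0$ and two routes $i^+,i^-$. Its \emph{state} $z_i\in[-w_i,w_i]$ sends $w_i\pm z_i$ along $i^\pm$. Each route has a constant nonnegative toll.

A \emph{resource} $e$ lies on a set of routes, at most one per player. It is \emph{private} if it lies on only one route. It has a background load $b_e\ge0$ and a cost $\kappa X^p$ with $\kappa>0$ and $p\in\{2,4\}$. Put $\sigma_{i,e}=\pm1$ if $e$ lies on $i^\pm$. Its load is $W_e+Z_e$, where
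\[
W_e=b_e+\sum_iw_i,\qquad Z_e=\sum_i\sigma_{i,e}z_i,
\]
with sums over the users of $e$. The marginal cost of $e$ to player $i$ exceeds its value at $z=0$ by $\Phi_{i,e}(Z_e,\sigma_{i,e}z_i)$, where, with $W=W_e$,
\[
\Phi_{i,e}(Z,\zeta)=\kappa(W+Z)^p+\kappa p(w_i+\zeta)(W+Z)^{p-1}-\kappa W^p-\kappa pw_iW^{p-1}.
\]
This function vanishes at $(0,0)$ and is nondecreasing in each argument for $Z\ge-W$ and $\zeta\ge-w_i$. Its linear part is
\begin{equation}\label{eq:linear}
k(\zeta+r_iZ),\qquad k=\kappa pW^{p-1},\qquad r_i=1+(p-1)\frac{w_i}{W}\in[1,p].
\end{equation}
We call $k$ the \emph{stiffness} of the resource. For $p=2$, the remaining part of $\Phi_{i,e}$ is $\kappa(Z^2+2\zeta Z)$.

The \emph{force} $F_i$ on player $i$ is the marginal cost of $i^+$ minus that of $i^-$. Thus
\[
F_i(z)=F_i(0)+\sum_e\sigma_{i,e}\Phi_{i,e}(Z_e,\sigma_{i,e}z_i).
\]
We say that $e$ \emph{adds} the corresponding summand to $F_i$. The tolls can give $F_i(0)$ any rational value. We choose them last, with $F_i(0)=0$ unless stated otherwise. A state is an equilibrium when every player satisfies
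\begin{equation}\label{eq:condition}
F_i(z)>0\ \Longrightarrow\ z_i=-w_i,\qquad F_i(z)<0\ \Longrightarrow\ z_i=w_i.
\end{equation}
Write $\clip_I(y)$ for the point of an interval $I$ nearest to $y$. If $F_i=D(z_i-y)$ with $D>0$, then \eqref{eq:condition} says that $z_i=\clip_{[-w_i,w_i]}(y)$.

\subsection{FIXP and Approximation in Distance}
The class $\FIXP$ \cite{EY10} consists of the search problems that reduce to finding a fixed point of a continuous self-map of a box, given by a circuit over $+,-,\times,\div,\min,\max$ with rational constants. A polynomial-time reduction is \emph{separable linear} if each source coordinate is recovered as a rational affine function of one target coordinate. The class $\FIXPa$ captures finding a rational point within a given distance of an exact solution. Separable linear reductions preserve this task after rescaling the accuracy. The class $\ER$ consists of the decision problems that reduce to the existential theory of the reals.

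\subsection{Source Problems and Occurrence Control}
Let $G=(G_v)_v$ be a tuple of rational polynomials, one for each variable $x_v\in[0,1]$. Let $\Sol(G)$ be the set of points $x$ such that, for every $v$,
\[
G_v(x)>0\ \Longrightarrow\ x_v=0,\qquad G_v(x)<0\ \Longrightarrow\ x_v=1.
\]
For $G_v=x_v-g$, this condition reads $x_v=\clip_{[0,1]}(g)$. A family of tuples is \emph{bounded} if every $G_v$ arises from a fixed finite list of polynomials by substituting variables, and every variable occurs in a bounded number of the $G_v$.

The occurrence bound is easy to arrange. Suppose that $x=x^{(0)}$ occurs in $r$ polynomials other than its own. Add variables $x^{(1)},\dots,x^{(r)}$ with polynomials $x^{(j)}-x^{(j-1)}$, and use $x^{(j)}$ in place of $x$ in the $j$th of those $r$ polynomials. Every solution has $x^{(j)}=x$, so solution sets correspond bijectively. Each variable now occurs in at most three polynomials. We refer to this step as \emph{copying}.

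We reduce from the following two problems.

\begin{lemma}[\cite{FGHLP23}; see also {\cite[Section 2.3]{HLY26}}]\label{lem:circuit}
Consider systems with variables in $[0,1]$ and one equation $x_v=g_v$ per variable, where $g_v$ is $1-x_a$, $\min\{2x_a,1\}$, or $(1+x_a)(1+x_b)/4$. Finding an exact solution is $\FIXP$-complete under separable linear reductions.
\end{lemma}

\begin{lemma}[\cite{AAM22}]\label{lem:etr}
It is $\ER$-complete to decide whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$ has a solution with all variables in $[1/2,2]$.
\end{lemma}

\section{Technical Overview}
We represent each variable $x_v$ by a \emph{master} player with a small half-demand $\delta$, through $x_v=(1+z_v/\delta)/2$. The goal is to make the force on this player a positive multiple of $G_v(x)$, with no error term.

\subsection{Preserving the Sender's Condition}
One player can influence another only by sharing a resource with it. Since costs are common, the influence runs in both directions. We separate the directions using the coefficient $r_i$ in \eqref{eq:linear}: a player with a larger share of a resource reacts more strongly to its load. Four quadratic resources can therefore be balanced so that the receiver feels the sender, while the sender feels only a positive multiple of its own state. We call such a term a \emph{resistance}. Every player has a reserve of resistance, from which these terms are deducted.

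Squaring has a further side effect on the sender, namely the product of the two players' states. At equilibrium this product is a negative multiple of the cube of the sender's state. A private pair of quartic resources cancels it exactly. Linear signals and squares then deliver any polynomial with sufficiently small coefficients (Section~\ref{sec:signals}).

\subsection{Paying for the Reserve}
These signals are weak compared with the resistance that they create. To remove a master's reserve, we need negative resistance, and this is where the degree matters.

Consider a resource of degree $p$ with one dominant user and many small users. Suppose that the small users add two units of flow in total and the dominant user withdraws one. By \eqref{eq:linear}, the marginal cost rises by about $k$ for the small users and by about $(p-1)k$ for the dominant user. The flow passed on has been halved, while the rise in marginal cost has been multiplied by $p-1$. The product of these factors exceeds one exactly when $p>3$. A tree of such resources, fed back to the master, yields negative resistance (Section~\ref{sec:amplifier}).

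\subsection{Completing the Reduction}
The tree has quartic costs, so its response is linear only to first order. Its nonlinear terms are known polynomials, however, and they are tiny on a range of order $\delta$. The weak signals can compute and subtract them exactly. We first prove that all states stay in this range without assuming that the subtraction works.

Finally, we draw each route as a straight line and charge each connecting arc according to the square of its slope. Leaving one's own line is then strictly more expensive for every player, although all players face the same costs (Section~\ref{sec:simulation}).

\section{Exact Signals}\label{sec:signals}
This section shows how to add prescribed polynomials to the forces of an existing game.

\begin{theorem}[Polynomial signals]\label{thm:signals}
For all positive integers $\bar m,\Delta$ there is a rational $C_1>0$ with the following property. Let $\rho,R,\nu>0$ be rational with $C_1\nu\le\rho$. Take a two-route game whose players, called \emph{base players}, have half-demands outside $(R/2,2R)$. For each base player $i$, take a rational $\rho_i\ge\rho$ and a rational polynomial $P_i$ in the base states such that:
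\begin{enumerate}
\item $P_i$ has degree at most $\bar m$, no constant term, and no term linear in $z_i$;
\item the number of monomials of $P_i$, plus the number of times that $z_i$ occurs as a factor in the monomials of all $P_j$, is at most $\Delta$;
\item every monomial of degree $m$ has coefficient at most $\nu R^{1-m}$ in absolute value.
\end{enumerate}
Then we can add \emph{helper} players and resources so that, for every base state $z$, exactly one helper state satisfies the helpers' equilibrium conditions. At that helper state, the new resources add $\rho_iz_i+\psi_i(z)$ to $F_i$, where
\[
|\psi_i(z)|\le C_1\nu R\ \text{ for all }z,\qquad \psi_i(z)=P_i(z)\ \text{ if }\|z\|_\infty\le R.
\]
Each new resource is private or lies on two routes, at least one of which belongs to a helper. No two routes share two new resources.
\end{theorem}

\subsection{Private Gadgets}
The \emph{mirror} of a resource has the same cost and background but lies on the opposite route of each user. If a resource adds $T(z)$ to a force, its mirror adds $-T(-z)$. A mirrored pair therefore adds twice the odd part of $T$. For quadratic costs, this is exactly linear.

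\begin{lemma}\label{lem:private}
For every rational $\lambda>0$, private resources can add either $\lambda z_i$ or $\lambda(w_i^2z_i+z_i^3)$ to $F_i$.
\end{lemma}
\begin{proof}
A mirrored pair of private quadratic resources with background $1$ and stiffness $k$ adds $2k(1+r_i)z_i$. Choose $k$ to make this $\lambda z_i$. We call this pair a \emph{resistor}.

A mirrored pair of private quartic resources with no background adds
\[
5\kappa\bigl((w_i+z_i)^4-(w_i-z_i)^4\bigr)=40\kappa w_i(w_i^2z_i+z_i^3).
\]
Choose $\kappa=\lambda/(40w_i)$.
\end{proof}

\subsection{Linear Gadget}
\begin{lemma}[Linear signal]\label{lem:linear}
Suppose that $w_i$ and $w_j$ differ by a factor of at least two, and let $a\ne0$ be rational. Four quadratic resources, one for each pair of a route of $i$ and a route of $j$, add
\[
az_j+\lambda_iz_i\ \text{ to }F_i,\qquad \lambda_jz_j\ \text{ to }F_j,
\]
where $0<\lambda_i,\lambda_j\le60|a|$.
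\end{lemma}
We call this a signal of \emph{strength} $a$ from $j$ to $i$.

\begin{proof}
\emph{Choosing the costs.} Put $\alpha_i=w_i/(w_i+w_j)$ and $\alpha_j=1-\alpha_i$, so that $|\alpha_i-\alpha_j|\ge1/3$. Choose $\lambda>0$ and $\tau\in\{-1,1\}$ with $\tau\lambda(\alpha_i-\alpha_j)/2=a$. Then $\lambda\le6|a|$.

Use two mirrored pairs. The first has sign product $\sigma_i\sigma_j=\tau$, no background, and total stiffness $k_1=\lambda(1+\alpha_j/2)$. The second has sign product $-\tau$, background $w_i+w_j$, and total stiffness $k_2=\lambda(1+\alpha_j)$.

\emph{Deriving the forces.} For $\ell\in\{i,j\}$, we have $r_\ell=1+\alpha_\ell$ in the first pair and $r_\ell=1+\alpha_\ell/2$ in the second. By \eqref{eq:linear}, the other player's state appears in $F_\ell$ with coefficient
\[
\tau\bigl(k_1(1+\alpha_\ell)-k_2(1+\alpha_\ell/2)\bigr)=\tau\lambda(\alpha_\ell-\alpha_j)/2.
\]
This is $a$ for $\ell=i$ and $0$ for $\ell=j$. The coefficient of $z_\ell$ is $k_1(2+\alpha_\ell)+k_2(2+\alpha_\ell/2)\le10\lambda\le60|a|$.
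\end{proof}

\subsection{Square Gadget}
Fix $\theta=1/256$.

\begin{lemma}[Square signal]\label{lem:square}
Let players $j$ and $o$ have the same half-demand $w$, and let $D>0$ be rational. There are resources that add
\begin{align*}
&32\theta Dz_o-\frac{2\theta D}{w}z_j^2&&\text{to }F_o,\\
&(20\theta+16\theta^2)Dz_j-\frac{8\theta D}{w}z_j\Bigl(z_o-\frac{2\theta}{w}z_j^2\Bigr)&&\text{to }F_j.
\end{align*}
One of them lies on $\{o^-,j^+\}$, one lies on $\{o^-,j^-\}$, and the others are private.
\end{lemma}
\begin{proof}
\emph{Choosing the costs.} Put $\kappa=\theta D/w$. Give both shared resources cost $\kappa X^2$ and no background. They have $k=4\kappa w$, $r_j=r_o=3/2$, and $Z=-z_o\pm z_j$.

\emph{Deriving the forces.} Summing over the two signs, they add
\[
20\kappa wz_o-6\kappa z_o^2-2\kappa z_j^2\ \text{ to }F_o,\qquad
20\kappa wz_j-8\kappa z_oz_j\ \text{ to }F_j.
\]

\emph{Completing the gadget.} A private resource on $o^+$ with cost $2\kappa X^2$ and no background adds $12\kappa wz_o+6\kappa z_o^2$ to $F_o$. Finally, compensate $j$ with the cubic gadget of Lemma~\ref{lem:private}, taking $\lambda=16\theta^2D/w^2$. The totals are as stated.
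\end{proof}

\subsection{Completing the Proof}
\begin{proof}[Proof of Theorem~\ref{thm:signals}]
Put $D=\rho/\Delta$, $\chi_m=\theta^m(4\theta^4)^{m-1}$, and $C_1=\Delta/(\theta\chi_{\bar m})$. All linear signals will have strength at most $\theta D$ in absolute value.

Each helper will take part in at most four linear signals, or in one square signal and at most two linear signals. The resistance so created is at most $240\theta D<D$. We add a resistor that raises the total to exactly $D$. A helper that receives signals of strength $\mp\theta D$ from players $j$ then has state $\sum_j\pm\theta z_j$, clipped to its range.

The output $o$ of a square signal receives no other signal. Its force is therefore $D(z_o-2\theta z_j^2/w)$, and its condition gives $z_o=2\theta z_j^2/w$, which lies in its range. The last term in Lemma~\ref{lem:square} then vanishes, so $j$ feels only a resistance. Hence, in any acyclic arrangement of helpers, the helpers' conditions hold if and only if each helper takes the value prescribed by its inputs. This gives existence and uniqueness of the helper state.

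\emph{Taps.} A tap on a base player $j$ is a helper of half-demand $R$ with state $\clip_{[-R,R]}(\theta z_j)$.

\emph{Multipliers.} Let $a,b$ be distinct helpers of half-demand $R$. Add two helpers of half-demand $2R$ with states $\theta(z_a\pm z_b)$. Square each into a new helper of half-demand $2R$, obtaining $\theta^3(z_a\pm z_b)^2/R$. A last helper of half-demand $R$ takes $\theta$ times the difference of these squares, which is $4\theta^4z_az_b/R$. No clipping occurs in a multiplier.

\emph{Monomials.} For each term $c\,z_{j_1}\cdots z_{j_m}$ of $P_i$, use $m$ fresh taps and a chain of $m-1$ fresh multipliers. If $\|z\|_\infty\le R$, the final helper has state $\chi_mR^{1-m}z_{j_1}\cdots z_{j_m}$. Send it to $i$ with strength $cR^{m-1}/\chi_m$. By (iii), this strength is at most $\nu/\chi_{\bar m}\le\theta D$ in absolute value.

Let $\psi_i$ be the sum of the terms delivered to $i$. It equals $P_i$ when $\|z\|_\infty\le R$. Every final helper has state in $[-R,R]$, so $|\psi_i|\le\Delta\nu R/\chi_{\bar m}\le C_1\nu R$ for all $z$. By (ii), the signals at $i$ create resistance at most $60\theta D\Delta<\rho$. A resistor raises the total to $\rho_i$.

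Every linear signal joins players whose half-demands differ by a factor of at least two. By (i), no tap both reads and feeds the same base player. Thus each pair of players is joined by at most one signal, and the final claims follow from Lemmas~\ref{lem:linear} and~\ref{lem:square}.
\end{proof}

The construction gives every player, base or helper, a resistor with a strictly positive coefficient.

\section{An Amplifier with Quartic Costs}\label{sec:amplifier}
We next build the source of negative resistance. Fix $\rho=1/100$.

\begin{theorem}[Amplifier]\label{thm:amplifier}
For every rational $\delta\in(0,1/2]$ there is a two-route game with a \emph{master} $0$ of half-demand $\delta$, \emph{carriers} of half-demand at least $1$, and quartic resources called \emph{junctions}. Let the junctions add $L_i(z)+N_i(z)$ to $F_i$, where $L_i$ is linear and $N_i$ has only terms of degree two to four. There are rationals $C_0\ge4$ and $u_i\in(0,4]$ independent of $\delta$, and a rational $\gamma\ge1$, such that:
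\begin{enumerate}
\item The size of the game and the coefficients of all $N_i$ are bounded independently of $\delta$.
\item For each $z_0$, the equations $L_i(z)+\rho z_i=0$, one for each carrier, have the unique solution $z_i=u_iz_0$. At this solution, $L_0(z)=-\gamma z_0$.
\item Suppose that every carrier satisfies \eqref{eq:condition} for a force $L_i(z)+N_i(z)+\rho z_i+\psi_i$ with $|\psi_i|\le\delta$. Then $|z_i|\le C_0\delta$ for every carrier.
\end{enumerate}
\end{theorem}

\subsection{The Junction Structure}
Carriers have levels $\ell=0,\dots,32$. Level $\ell$ has $32^{32-\ell}$ carriers, each of half-demand $1024^\ell$. Table~\ref{tab:junctions} lists the junctions. Within each row, the routes are partitioned among the junctions. Every carrier route thus contains exactly one junction. The route $0^+$ contains all $K=2^{35}$ splitters, and $0^-$ contains the root.

\begin{table}[ht]
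\centering
\begin{tabular}{@{}llll@{}}
\toprule
Junction & Positive routes & Negative routes & Background\\
\midrule
Splitter & master & $2^{125}$ carriers of level $0$ & $1-\delta$\\
Level $\ell$, $1\le\ell\le32$ & $32$ carriers of level $\ell-1$ & one carrier of level $\ell$ & $0$\\
Root & the carrier of level $32$ & master & $1-\delta$\\
\bottomrule
\end{tabular}
\caption{The routes through each junction. The backgrounds make every $W_e$ independent of $\delta$.}
\label{tab:junctions}
\end{table}

\paragraph{Choosing the stiffnesses.}
Consider the vector in which the master has coordinate $1$ and each carrier of level $\ell$ has coordinate $u_\ell=2^{4\ell-126}$. In particular, $u_{32}=4$. At this vector, $Z=1/2$ at a splitter, $Z=32u_{\ell-1}-u_\ell=u_\ell$ at a junction of level $\ell$, and $Z=3$ at the root.

Call $k(\sigma_iz_i+r_iZ)$, evaluated at this vector, the \emph{rise} of a junction for its user $i$. Then $L_i$ is the total rise on $i^+$ minus the total rise on $i^-$. Let $V_\ell$ be the rise on the negative route of a carrier of level $\ell$. We choose the stiffnesses successively so that the rise on its positive route is $V_\ell-\rho u_\ell$.

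For a splitter of stiffness $k_0$, we have $V_0=k_0(r/2-u_0)\ge k_0/4$. Choose $k_0$ so that $V_0=1$. Then $k_0\le4$.

At a junction of level $\ell\ge1$, the large carrier has $r=1+32/11$ and each small carrier has $r=1+1/352$. With stiffness $k_\ell$, their rises are
\[
V_\ell=k_\ell\Bigl(-u_\ell+\frac{43}{11}u_\ell\Bigr)=\frac{32}{11}k_\ell u_\ell,
\qquad
k_\ell\Bigl(\frac{u_\ell}{16}+\frac{353}{352}u_\ell\Bigr)=\frac{375}{352}k_\ell u_\ell.
\]
Choose $k_\ell$ so that the second quantity equals $V_{\ell-1}-\rho u_{\ell-1}$. If $V_{\ell-1}\ge1$, then $\rho u_{\ell-1}\le V_{\ell-1}/25$. Hence $k_\ell>0$ and
\[
V_\ell=\frac{1024}{375}(V_{\ell-1}-\rho u_{\ell-1})\ge\frac52V_{\ell-1}.
\]
By induction, $V_{32}\ge(5/2)^{32}>1000\cdot2^{32}$.

At the root, the carrier's rise is $k_*(4+3r)\le16k_*$. Choose $k_*$ so that this rise equals $V_{32}-4\rho$. Then $k_*\ge3V_{32}/50>60\cdot2^{32}$. All stiffnesses are positive rationals independent of $\delta$.

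\paragraph{Deriving the master's force.}
The master's rise at a splitter is $k_0(1+r/2)\le12$. Its rise at the root is $k_*(-1+3r)\ge2k_*$. The value of $L_0$ at our vector is therefore a rational $-\gamma$ with
\begin{equation}\label{eq:gain}
-\gamma\le12K-2k_*<(96-120)\cdot2^{32}<-1.
\end{equation}

\subsection{Completing the Proof}
\begin{proof}[Proof of Theorem~\ref{thm:amplifier}]
Part (i) holds because all $\kappa_e$ and $W_e$ are independent of $\delta$, and $\delta\le1/2$.

We prove (iii) by a cut argument of the kind used for parallel links. For a carrier $i$, let $Z^\pm$ and $\Phi^\pm$ belong to the junction on $i^\pm$. Then $L_i+N_i=\Phi^+(Z^+,z_i)-\Phi^-(Z^-,-z_i)$. If $z_i>0$, condition \eqref{eq:condition} makes the force nonpositive. If $z_i<0$, it makes the force nonnegative. Monotonicity in the second argument gives
\begin{equation}\label{eq:cut}
\begin{aligned}
z_i>0\ &\Longrightarrow\ \rho z_i\le\delta-\Phi^+(Z^+,0)+\Phi^-(Z^-,0),\\
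z_i<0\ &\Longrightarrow\ -\rho z_i\le\delta+\Phi^+(Z^+,0)-\Phi^-(Z^-,0).
\end{aligned}
\end{equation}

Let $S$ be the set of junctions with $Z_e>0$, and expand $\sum_{e\in S}Z_e$ player by player. A carrier with both or neither of its junctions in $S$ contributes zero. If only its positive junction is in $S$, it contributes $z_i$. In that case $Z^+>0\ge Z^-$, so \eqref{eq:cut} gives $z_i\le\delta/\rho$. If only its negative junction is in $S$, it contributes $-z_i\le\delta/\rho$ in the same way. The master contributes at most $(K+1)\delta$.

With $n_c$ carriers, every $Z_e$ is therefore at most $C'\delta$, where $C'=n_c/\rho+K+1$. The same argument for the junctions with $Z_e<0$ gives $|Z_e|\le C'\delta$. The carriers' functions $\Phi^\pm(\cdot,0)$ have a Lipschitz constant $\Lambda$ on $[-W_e,W_e]$ that is independent of $\delta$. Applying \eqref{eq:cut} again gives $\rho|z_i|\le(1+2\Lambda C')\delta$. This proves (iii).

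For (ii), the choice of stiffnesses shows that $z_i=u_iz_0$ is a solution, and \eqref{eq:gain} gives the value of $L_0$. The difference of two solutions solves the same equations with $z_0=0$. The linear parts \eqref{eq:linear} are also nondecreasing in both arguments. The cut argument therefore applies to them with $0$ in place of $\delta$. It gives $Z_e=0$ for all $e$, and then $z=0$.
\end{proof}

\section{Exact Simulation in a Network}\label{sec:simulation}
\begin{theorem}[Simulation]\label{thm:simulation}
For every tuple $G$ of rational polynomials there are a routing game with costs of degree at most four and a rational $\delta>0$ with the following property. Each variable $v$ has an associated player $v$ and arc $e_v$, and
\[
f\longmapsto\bigl(f_{v,e_v}/(2\delta)\bigr)_v
\]
is a bijection from the equilibria of the game onto $\Sol(G)$. If $G$ ranges over a bounded family, then $\delta$ is fixed, the games form a restricted family, and they can be constructed in polynomial time.
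\end{theorem}

\subsection{Encoding and Exact Implementation}
Create one amplifier for each variable $v$, and call its master $v$. Its state represents
\[
x_v=\frac12\Bigl(1+\frac{z_v}{\delta}\Bigr).
\]
Put $R=C_0\delta$. For a rational $\eta>0$ chosen below, write
\[
\eta\delta\,G_v(x)=g_v+\lambda_vz_v+Q_v(z),
\]
where $g_v$ is constant and $Q_v$ has neither a constant term nor a term linear in $z_v$. We apply Theorem~\ref{thm:signals} to all masters and carriers, with
\[
\begin{aligned}
\rho_i&=\rho,& P_i&=-N_i&&\text{for a carrier }i,\\
\rho_v&=\gamma+\lambda_v,& P_v&=Q_v-N_v&&\text{for a master }v.
\end{aligned}
\]
The tolls of master $v$ set $F_v(0)=g_v$.

\paragraph{Choosing the scales.}
The bounds $\bar m$ and $\Delta$ can be fixed independently of $\eta$ and $\delta$. This fixes $C_1$. Put $\nu=\min\{\rho,1/C_0\}/C_1$, so that $C_1\nu\le\rho$ and $C_1\nu R\le\delta$.

A coefficient of degree $m$ in $Q_v$ is $\eta\delta^{1-m}$ times a number depending only on $G_v$. After multiplication by $R^{m-1}$, it is $O(\eta)$ uniformly in $\delta$. Likewise $\lambda_v=O(\eta)$. Choose $\eta$ so small that these scaled coefficients are at most $\nu/2$ in absolute value and $|\lambda_v|\le1/2$. Then $\rho_v\ge\rho$.

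The coefficients of $N_i$ are bounded and have degree $m\ge2$, so after multiplication by $R^{m-1}$ they are $O(\delta)$. Choose $\delta$ so small that they too are at most $\nu/2$ in absolute value and $R\le1/2$. Masters now have half-demand at most $R/2$, and carriers have half-demand at least $2R$. All hypotheses of Theorem~\ref{thm:signals} hold. Call the resulting two-route game $\Gamma$.

\begin{lemma}\label{lem:correspondence}
The map from states to $x$ is a bijection from the equilibria of $\Gamma$ onto $\Sol(G)$.
\end{lemma}
\begin{proof}
Take an equilibrium. By Theorem~\ref{thm:signals}, each carrier has force $L_i+N_i+\rho z_i+\psi_i$ with $|\psi_i|\le\delta$. This bound holds even if some taps are clipped. Theorem~\ref{thm:amplifier}(iii) now gives $|z_i|\le R$ for every carrier, and masters satisfy $|z_v|\le\delta\le R$. Hence $\psi_i=P_i$ for all base players simultaneously.

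A carrier's force is thus exactly $L_i+\rho z_i$. Its state is interior because $R<1$, so this force is zero. By Theorem~\ref{thm:amplifier}(ii), the carriers of master $v$ have $z_i=u_iz_v$, and
\begin{equation}\label{eq:master}
F_v=g_v-\gamma z_v+N_v+(\gamma+\lambda_v)z_v+Q_v-N_v=\eta\delta\,G_v(x).
\end{equation}
The masters' conditions say precisely that $x\in\Sol(G)$. Moreover, $x$ determines the masters, then the carriers, and then the helpers, so the map is injective.

Conversely, let $x\in\Sol(G)$. Set $z_v=\delta(2x_v-1)$ and $z_i=u_iz_v$, and give the helpers their unique equilibrium states. Since $u_i\le4\le C_0$, all base states lie in $[-R,R]$. Every carrier then has force zero, and \eqref{eq:master} holds. The state is an equilibrium.
\end{proof}

For a bounded family, $\bar m,\Delta,\eta,\delta$ can be fixed once. Each player then uses boundedly many resources, and each resource has boundedly many users. Every coefficient and toll is computed from boundedly many numbers in a fixed finite set. Thus all data of $\Gamma$ lie in a fixed finite set.

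\subsection{Embedding the Routes}
Call two players \emph{adjacent} if they share a resource. Any two routes of $\Gamma$ share at most one resource. Indeed, a carrier route contains only one junction, helpers use no junctions, and the other resources are covered by Theorem~\ref{thm:signals}.

\begin{lemma}[Routes as lines]\label{lem:lines}
We can assign an integer slope $\beta_i$ to each player, a line of slope $\beta_i$ to each of its routes, and a rational point $(\xi_e,\upsilon_e)$ to each resource, so that:
\begin{enumerate}
\item the point of a resource lies on the line of every route containing it;
\item distinct resources on one route have distinct abscissas;
\item adjacent players have distinct slopes.
\end{enumerate}
For a bounded family, the slopes and points come from a fixed finite set.
\end{lemma}
\begin{proof}
We choose slopes greedily, keeping them distinct for players at distance at most two in the adjacency graph. We also keep the two lines of each player distinct.

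Treat the masters first. For a master of slope $\beta$, number the junctions of its amplifier $1,2,\dots$. Place junction $j$ at $(j,\beta j)$ if it is a splitter and at $(j,\beta j+1)$ otherwise. The master's positive and negative routes receive the lines $\upsilon=\beta\xi$ and $\upsilon=\beta\xi+1$.

Treat the carriers next. For each, also avoid the slope of the segment joining its two junctions. Draw the line of each route through that route's junction.

Now choose the helpers' slopes and draw their routes one at a time. Let $P$ be the next route, and let $Q_1,\dots,Q_s$ be the routes already drawn that share a resource with $P$. Their lines are pairwise distinct, and none is parallel to the line sought for $P$. Choose an integer intercept so that the new line avoids all intersections of these lines and all resources already placed on the $Q_j$. It must also differ from the helper's other line, if that has been drawn. Each requirement excludes one intercept. Place the resource shared by $P$ and $Q_j$ at the intersection of their lines. This preserves (ii) on $P$ and on every $Q_j$.

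Finally, place each private resource on its line at an unused integer abscissa. For a bounded family, each integer choice excludes boundedly many values. Taking the least admissible nonnegative integer keeps all choices bounded.
\end{proof}

\paragraph{Choosing the arc costs.}
Turn each resource $e$ into an arc $e^{\rm in}\to e^{\rm out}$ with the same cost. If $b_e>0$, add a \emph{background player} with source $e^{\rm in}$, sink $e^{\rm out}$ and demand $b_e$.

Each player $i$ of $\Gamma$ receives a new source $s_i$, a new sink $t_i$, and demand $2w_i$. Define
\[
\pi_i(e)=2\beta_i\upsilon_e-\beta_i^2\xi_e.
\]
List the resources on a route of $i$ as $e_1,\dots,e_r$ by increasing abscissa. The list is nonempty because $i$ has a resistor. Add the following arcs with constant costs:
\[
\begin{array}{lll}
\text{entry arc}& s_i\to e_1^{\rm in}, & T+M\pi_i(e_1)+\text{the route's toll};\\[2pt]
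\text{connectors}& e_j^{\rm out}\to e_{j+1}^{\rm in}, & M\beta_i^2(\xi_{e_{j+1}}-\xi_{e_j});\\[2pt]
\text{exit arc}& e_r^{\rm out}\to t_i, & T-M\pi_i(e_r).
\end{array}
\]
We say that these connectors have slope $\beta_i$. Abscissas increase along connectors, so the network is acyclic. In particular, each background player has only one path.

Let $B$ bound, over all routes and all flow profiles in the network, a route's toll plus the marginal costs of its resource arcs. Let $\omega>0$ be the least increase of abscissa along a connector. Choose $M>B/\omega$, and then choose $T$ large enough to make all costs nonnegative.

\begin{lemma}\label{lem:network}
In every equilibrium of the network, each player of $\Gamma$ uses only its two routes. The equilibria of the network and of $\Gamma$ correspond bijectively.
\end{lemma}
\begin{proof}
A connector of slope $\beta$ from $e$ to $e'$ has cost
\[
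M\beta^2(\xi_{e'}-\xi_e)=M\bigl(\pi_i(e')-\pi_i(e)\bigr)+M(\beta-\beta_i)^2(\xi_{e'}-\xi_e)
\]
for every player $i$. The terms in $\pi_i$ telescope along an $s_i$--$t_i$ path. The constant costs on such a path therefore total
\[
2T+\text{the toll on its entry arc}+M\sum(\beta-\beta_i)^2(\xi_{e'}-\xi_e),
\]
where the sum runs over its connectors.

Suppose that all these connectors have slope $\beta_i$. The path starts on one of the routes of $i$. By Lemma~\ref{lem:lines}(iii), the only connector of slope $\beta_i$ leaving a resource on that route is the route's own. The two routes of $i$ share no resource, so the path cannot use the other route's exit arc. Hence the path is that route.

Every other path has marginal cost at least $2T+M\omega$, while the two routes have marginal cost at most $2T+B$. No other path is ever of minimum marginal cost. For profiles supported on routes, the difference of the two routes' marginal costs is $F_i$. The equilibrium conditions of the two games therefore coincide.
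\end{proof}

\subsection{Completing the Proof}
\begin{proof}[Proof of Theorem~\ref{thm:simulation}]
Let $e_v$ be the entry arc of the route $v^+$. At equilibrium it carries $\delta+z_v=2\delta x_v$ units of player $v$. Lemmas~\ref{lem:correspondence} and~\ref{lem:network} give the bijection.

For a bounded family, node degrees are bounded. Abscissas come from a fixed finite set, so path lengths are bounded too. Each arc is then reachable from boundedly many sources, and $B,\omega,M,T$ can be taken constant. The network has linear size and is built by polynomially many local choices.
\end{proof}

Constant-cost arcs are not essential. Give each of them a small linear coefficient $\epsilon>0$. Such an arc adds $2\epsilon z_i$ to the force of the player whose route contains it. Deduct these terms from that player's resistor, and reset the tolls and the constants $B,M,T$. The proof then goes through with strictly increasing costs on all arcs.

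\section{Complexity Consequences}
\begin{proof}[Proof of Theorems~\ref{thm:exact} and~\ref{thm:distance}]
Membership in $\FIXP$ and $\FIXPa$ is Lemma~\ref{lem:membership}. Theorem~\ref{thm:distance}(i) is proved in Appendix~\ref{app:cubic}.

For hardness, take a system from Lemma~\ref{lem:circuit}. According to its gate, let $G_v$ be
\[
x_v-(1-x_a),\qquad x_v-2x_a,\qquad\text{or}\qquad x_v-(1+x_a)(1+x_b)/4.
\]
Then $\Sol(G)$ is the solution set of the system. Copying gives a bounded family, to which we apply Theorem~\ref{thm:simulation}. The decoder $x_v=f_{v,e_v}/(2\delta)$ is separable linear. It turns a profile within $2\delta\varepsilon$ of an equilibrium into a point within $\varepsilon$ of a solution.
\end{proof}

For the decision problems we use a switch variable, a familiar device in hardness proofs for Nash equilibria.

\begin{lemma}[Switch]\label{lem:switch}
Let $q_1,\dots,q_m$ be rational polynomials in $y\in[0,1]^k$ that do not all vanish at $y=0$. Introduce variables $a_1,\dots,a_m,t$, put $a_0=0$, and set
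\[
G_{y_i}=(1-t)y_i,\qquad G_{a_j}=a_j-a_{j-1}-q_j(y)^2,\qquad G_t=a_m.
\]
Then $\Sol(G)$ consists of one point with $t=0$ and, for each common zero $y\in[0,1]^k$ of the $q_j$, one point with $t=1$.
\end{lemma}
\begin{proof}
The conditions for the $a_j$ say that $a_j=\min\{1,\sum_{l\le j}q_l(y)^2\}$. If $t<1$, the conditions for $y$ force $y=0$. Then $a_m>0$, which forces $t=0$, and this point is a solution. If $t=1$, the conditions for $y$ are vacuous, and the condition for $t$ holds exactly when $a_m=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decision}]
Equilibria are described by an existential formula of polynomial size, using the conditions \eqref{eq:kkt} below. Both problems are therefore in $\ER$.

Take a system from Lemma~\ref{lem:etr} and add a fresh variable constrained to equal $1$. Substitute $1/2+3y_i/2$ for the $i$th variable, and write the equations as $q_j(y)=0$. The added equation fails at $y=0$. Apply Lemma~\ref{lem:switch}, copying, and Theorem~\ref{thm:simulation}. The resulting games form a restricted family. A game has a second equilibrium if and only if its system is solvable, which proves (i).

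For (ii), consider the resistor of master $t$. Its resource on the negative route has cost $\kappa X^2$ and a background player of demand $1$. At equilibrium, that player pays $\kappa(1+2\delta(1-t))^2$. Let $H$ be a constant upper bound on the cost of every player. Give this background player a new source, joined to its old source by an arc of cost $H$. The equilibria are unchanged. All players have cost at most $H+\kappa$ exactly in the equilibria with $t=1$.

For the last statement, $S$ is homeomorphic to a finite simplicial complex \cite[Section 9.2]{BCR98}. Number its vertices $1,\dots,k$. The complex is the common zero set in $[0,1]^k$ of $\sum_iy_i-1$ and the monomials $\prod_{i\in I}y_i$, where $I$ ranges over the non-faces. Apply Lemma~\ref{lem:switch} and Theorem~\ref{thm:simulation}. The map from equilibria to $(t,y)$ is a continuous injection of a compact set. It is therefore a homeomorphism onto its image, which is the complex together with one isolated point.
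\end{proof}

\section{Conclusion}
Common arc costs do not make exact routing equilibria easier than general algebraic fixed points. For polynomial costs, the change occurs between degrees three and four, when a dominant user of an arc begins to amplify the response of its small users.

Two restrictions remain open. Our compensation gadgets use quadratic arcs, so we do not know whether $\FIXP$-hardness persists when every cost has the form $a+bX^4$. The number of players also grows with the instance, and the exact complexity for a fixed number of players is unresolved. We have not tried to reduce the very large constant size of the amplifier.

\section*{AI Methodology}
An AI system developed the constructions and proofs and wrote this paper. The arguments have not been formally verified.

\appendix
\section{Membership in FIXP}
The following statement can also be derived from the theorem on concave games in \cite{FHHH23}. We give a direct proof.

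\begin{lemma}\label{lem:membership}
For polynomial costs of any fixed degree, exact equilibrium computation is in $\FIXP$ and approximation in distance is in $\FIXPa$.
\end{lemma}
\begin{proof}
By linear programming duality, a profile $f$ is an equilibrium if and only if there are node potentials $\pi_{i,a}$ such that, for each player $i$ and arc $e=(a,b)$,
\begin{equation}\label{eq:kkt}
f_{i,e}<d_i\ \Longrightarrow\ \pi_{i,b}-\pi_{i,a}\le\mu_{i,e}(f),\qquad
f_{i,e}>0\ \Longrightarrow\ \pi_{i,b}-\pi_{i,a}\ge\mu_{i,e}(f).
\end{equation}
Let $\bar\mu$ bound all marginal costs on the box $0\le f_{i,e}\le d_i$, and put $\Pi=|V|\bar\mu+1$. Let $\operatorname{ex}_{i,a}(f)$ be the net inflow of $f_i$ at node $a$ minus its required net inflow. Consider the map
\[
f_{i,e}\mapsto\clip_{[0,d_i]}\bigl(f_{i,e}-\mu_{i,e}(f)-\pi_{i,a}+\pi_{i,b}\bigr),\qquad
\pi_{i,a}\mapsto\clip_{[0,\Pi]}\bigl(\pi_{i,a}-\operatorname{ex}_{i,a}(f)\bigr).
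\]
It is a self-map of a box and has an algebraic circuit of polynomial size. Every fixed point satisfies \eqref{eq:kkt}, so it remains to prove flow conservation.

At a fixed point, positive excess forces potential $0$ and negative excess forces potential $\Pi$. Suppose that player $i$ has a nonzero excess, and let $g_i$ be a feasible strategy. Decomposing $g_i-f_i$ gives a simple path from a node of positive excess to one of negative excess. This path traverses arcs with $f_{i,e}<g_{i,e}$ forward and arcs with $f_{i,e}>g_{i,e}$ backward. By \eqref{eq:kkt}, the potential rises by at most $\bar\mu$ at each step. Hence $\Pi\le|V|\bar\mu$, a contradiction. Projection onto the flow coordinates is a separable linear reduction, which proves both claims.
\end{proof}

\section{Costs of Degree at Most Three}\label{app:cubic}
We use two known results.
\begin{itemize}
\item Let $\mathcal K$ be a nonempty rational polytope and $\mu$ a monotone map on it, given by rational polynomials of fixed degree. The ellipsoid method finds a rational $f\in\mathcal K$ with $\langle\mu(f),f-g\rangle\le\eta$ for all $g\in\mathcal K$, in time polynomial in the input size and $\log(1/\eta)$ \cite{NOR10,AFSZ25}.
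\item Let $A$ be rational and $b$ real, with $\{g:Ag\le b\}$ nonempty. The distance of a point from this set is at most $2^{\operatorname{poly}(\operatorname{size}A)}$ times its largest constraint violation \cite{Hof52}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:distance}(i)]
Consider one arc with cost $X^q$, where $q\in\{1,2,3\}$ and $X>0$. Let $\alpha_i=f_{i,e}/X$. For $y\in\mathbb R^n$ with $Y=\sum_iy_i$, the Jacobian of the marginal costs has quadratic form
\[
qX^{q-1}\bigl(\|y\|_2^2+Y^2+(q-1)\langle\alpha,y\rangle Y\bigr).
\]
We claim that the bracket is at least $\|y\|_2^2/n$. Assume $Y\ge0$. The claim is clear if no coordinate is negative. Otherwise let $y_1=-a$ be the smallest coordinate, and put $\Sigma=\sum_{j\ne1}y_j^2$. The bracket is at least $\Sigma+(Y-a)^2\ge\Sigma$. Since $\sum_{j\ne1}y_j=Y+a\ge a$, we have $a^2\le(n-1)\Sigma$. Hence $\|y\|_2^2\le n\Sigma$, as claimed.

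Now integrate along the segment between two profiles $f,g$, with $y=(f_{i,e}-g_{i,e})_i$. The larger of the two endpoint loads is at least $\|y\|_\infty$, so the integral of $qX^{q-1}$ is at least $\|y\|_\infty^{q-1}$. A term $\kappa X^q$ of $c_e$ thus contributes at least $\kappa\|y\|_\infty^{q+1}/n$ to $\langle\mu(f)-\mu(g),f-g\rangle$. Constant terms contribute zero. In particular, $\mu$ is monotone.

Let $f^*$ be an equilibrium, and compute $f$ with gap at most $\eta\le1$. Since $\langle\mu(f^*),f-f^*\rangle\ge0$, we obtain
\[
\langle\mu(f)-\mu(f^*),f-f^*\rangle\le\eta,\qquad \langle\mu(f^*),f-f^*\rangle\le\eta.
\]
Let $E_0$ be the set of arcs with constant cost. The first inequality gives $|f_{i,e}-f^*_{i,e}|\le2^{\operatorname{poly}}\eta^{1/4}$ for $e\notin E_0$. The second then gives $\sum_{e\in E_0}c_e(X_e-X_e^*)\le2^{\operatorname{poly}}\eta^{1/4}$.

Consider the profiles $g$ that agree with $f^*$ outside $E_0$ and satisfy
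\[
\sum_{e\in E_0}c_eX_e(g)\le\sum_{e\in E_0}c_eX_e^*.
\]
Each has $\mu(g)=\mu(f^*)$ and minimizes $\langle\mu(f^*),\cdot\rangle$ over all profiles, so it is an equilibrium. These profiles form a nonempty polyhedron with a rational constraint matrix of polynomial size. The profile $f$ violates its constraints by at most $2^{\operatorname{poly}}\eta^{1/4}$. Taking $\eta=2^{-\operatorname{poly}}\min\{\varepsilon,1\}^4$ places $f$ within $\varepsilon$ of an equilibrium.
\end{proof}

\end{document}
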